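\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent\hspace{2em}{\it Proof: }}

\begin{document}
\title{\Large Cellular Blind Interference Alignment with One Vector per Cell ---\\
Short Proofs for Aligned Frequency Reuse and Wireless Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jafar found the degrees of freedom (DoF) of the linear, square and hexagonal cellular arrays and of a 4-cell cluster, in both downlink and uplink, using a separate reuse pattern or signal table for each network. We derive all of these results from one rule: give each cell a vector, so that the vectors of a cell and its neighbors form a basis. The rule achieves the optimal $\Delta/(\Delta+1)$ DoF per cell when every cell has $\Delta$ neighbors, and it extends to the whole DoF region of an arbitrary finite cell graph. We also replace Jafar's seven-step reduction to Gaussian index coding by a direct simulation of the wireless network.
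\end{abstract}

\section{Introduction}

Transmitters that know only who can hear whom can still align interference. This was shown for cellular networks in \cite{CBIA}. Our purpose is to give simpler proofs of the results of that paper, beginning with its opening example.

\subsection{Locally Connected 4-Cell Downlink Network}

Place cells $1,2,3,4$ in a ring. For each neighbor $v$, base station $u$ has a symbol $s_{uv}$ for a user who hears base stations $u$ and $v$. The channel gains are unknown to the transmitters and stay fixed for three time slots.

Base station $u$ sends the three coefficients of the polynomial $p_u$ of degree at most two defined by
\[
p_u(u)=0,\qquad p_u(v)=s_{uv}\ \mbox{ for both neighbors } v .
\]
Apart from noise, the user who wants $s_{uv}$ receives the polynomial $Hp_u+H'p_v$. Its value at $v$ is $Hs_{uv}$. Eight symbols have been delivered in three slots, which is the optimal $8/3$ DoF. No list of alignment requirements had to be drawn up, and the shape of the ring played no role.

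\subsection{Background}

In \cite{CBIA}, the values $2/3$, $4/5$ and $6/7$ for the three arrays are achieved by three drawn reuse patterns (Theorems 1--4 there). The value $8/3$ is achieved by one table of signals for the downlink and another for the uplink (Theorems 5 and 6). Arbitrary networks are then related to index coding (Theorems 8--10). The later paper \cite{TIM} develops the index coding connection and keeps the separate patterns for the arrays.

Our construction has several antecedents. Reserving one direction at each base station for out-of-cell interference goes back to the schemes of Suh and Tse \cite{ST} and Suh, Ho and Tse \cite{SHT}, which use channel knowledge. Vectors in general position are a standard tool in index coding \cite{MCJ,SDL}, and Yi and Gesbert \cite{YG} use them on cyclic topologies with transmitter cooperation, obtaining $2/3$ per cell on rings. Our uplink scheme can be read as a local coloring in the sense of Shanmugam, Dimakis and Langberg \cite{SDL}, in which a message is colored by the neighboring cell that it disturbs. The downlink scheme is its transpose, in keeping with the linear duality of \cite{TIM}. The coloring used for the square array is the perfect Lee code of Golomb and Welch \cite{GW}. No result of these papers is assumed below.

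\subsection{Scope}

No single theorem of \cite{CBIA} is designated as the main one, so we prove both of its principal groups of results.
\begin{enumerate}
\item Theorem \ref{thm:regular} contains Theorems 1--6 of \cite{CBIA}. The simplification is that one construction, verified in one line for each direction of communication, replaces all the patterns and tables. The outer bound is the argument of \cite{CBIA}, a noise reduction argument as in \cite{JF}, written once for all the networks.
\item Theorem \ref{thm:index} contains Theorems 8--10 of \cite{CBIA}. The idea that only each receiver's marginal channel matters comes from \cite{CBIA}. The simplification is that no intermediate multiple antenna channel, transmitter channel knowledge or change of basis is needed.
\end{enumerate}
Theorem \ref{thm:region} is a by-product that we have not seen stated before. The separate bound for cooperating transmitters (Theorem 7 of \cite{CBIA}) is not treated here. From information theory we use only Fano's inequality, the Gaussian maximum entropy bound and the capacity of the scalar Gaussian channel.

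\section{The Cellular Blind Interference Alignment Problem}

\subsection{Problem Formulation}

A cellular blind interference alignment (CB) problem specifies transmitters, receivers, and the set $\mathcal{T}_r$ of transmitters heard by each receiver $r$. Messages are independent and uniform. Each originates at one transmitter and is wanted by one or more receivers that hear this transmitter.

The cellular networks of \cite{CBIA} are described by a \emph{cell graph}, with $u\sim v$ when cells $u$ and $v$ share a boundary. Each cell has a base station. For each ordered pair $u\sim v$ there is a user $uv$, who belongs to cell $u$ and is connected to base stations $u$ and $v$ only. The message $W_{uv}$ travels from base station $u$ to user $uv$ in the \emph{downlink}, and in the opposite direction in the \emph{uplink}.

The 4-cell network is the 4-cycle. The three arrays are the following graphs, in which $\Delta$ is the number of neighbors of a cell.
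\[
\begin{array}{|l|l|l|c|}\hline
\mbox{Array}&\mbox{Cells}&\mbox{Steps to neighbors}&\Delta\\\hline
\mbox{Linear}&\mathbb{Z}\times\{0\}&\pm(1,0)&2\\
\mbox{Square}&\mathbb{Z}^2&\pm(1,0),\ \pm(0,1)&4\\
\mbox{Hexagonal}&\mathbb{Z}^2&\pm(1,0),\ \pm(0,1),\ \pm(1,1)&6\\\hline
\end{array}
\]

\subsection{Channel Model}

In time slot $i$, receiver $r$ observes
\[
Y_r(i)=\sum_{t\in\mathcal{T}_r}H_{rt}(i)X_t(i)+Z_r(i).
\]
The noise is i.i.d.\ $\mathcal{CN}(0,1)$, and each input has average power at most $P$. The gains are independent of the messages and the noise, and satisfy
\begin{equation}\label{eq:bounded}
0<a\leq |H_{rt}(i)|\leq b<\infty .
\end{equation}
Each receiver knows its own gains. Without channel state information at the transmitters (no CSIT), a codeword depends only on the transmitter's messages. With CSIT, all nodes know all gains in advance.

As in \cite{CBIA}, the gains are constant on blocks of $\tau$ slots, where the code designer chooses $\tau\leq\tau_{\max}$. Their values are independent across links, i.i.d.\ across blocks, and continuously distributed. \emph{Sufficient coherence} means that $\tau_{\max}$ is large enough. \emph{Spatially i.i.d.\ fading} means that all links have the same distribution.

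Rates are achievable if the error probability of every message can be made to vanish. DoF are rates divided by $\log P$, as $P\to\infty$. We write $R_{uv}$ and $d_{uv}$ for the rate and DoF of $W_{uv}$, and put $R_u=\sum_{v\sim u}R_{uv}$ and $d_u=\sum_{v\sim u}d_{uv}$. The rate per cell is the average of $R_u$. For an array, this is the upper limit of the averages over growing intervals or square boxes.

\section{Aligned Frequency Reuse on a Cell Graph}

\subsection{Regular Arrays and Clusters}

\begin{theorem}\label{thm:regular}
Let the cell graph be one of the three arrays, or a finite graph in which every cell has $\Delta\geq1$ neighbors. In both downlink and uplink, with or without CSIT, the optimal value is $\Delta/(\Delta+1)$ DoF per cell. For a finite graph we assume $\tau_{\max}\geq\Delta+1$. For the arrays, the gains may be any process satisfying (\ref{eq:bounded}).
\end{theorem}

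The theorem gives $2/3$, $4/5$ and $6/7$ DoF per cell for the arrays. For the 4-cell network with $\tau_{\max}\geq3$ it gives $4\cdot\frac23=\frac83$ DoF in total. Spatially i.i.d.\ fading is not required.

\medskip
\proof {\it Achievability, with no CSIT.} Give each cell $u$ a vector $f_u\in\mathbb{C}^{\Delta+1}$ such that
\begin{equation}\label{eq:basis}
f_u\ \mbox{ and the vectors }\ f_v,\ v\sim u,\ \mbox{ form a basis.}
\end{equation}
In a finite graph, number the cells and take the Vandermonde vectors $f_u=(1,u,\ldots,u^\Delta)^T$. In an array, give cell $(x,y)$ the coordinate vector with index $x+2y \bmod (\Delta+1)$. The steps to the neighbors change this index by $\pm1,\ldots,\pm\Delta/2$, which are all the nonzero residues, so (\ref{eq:basis}) holds.

We send one symbol $s_{uv}$ per message in $\Delta+1$ slots. Suppose first that the gains are constant over these slots, and omit the noise.

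In the downlink, base station $u$ sends the unique vector $X_u$ with $f_u^TX_u=0$ and $f_v^TX_u=s_{uv}$ for all $v\sim u$. User $uv$ computes
\begin{equation}\label{eq:down}
f_v^T\,(HX_u+H'X_v)=Hs_{uv}.
\end{equation}
In the uplink, user $uv$ sends $s_{uv}f_v$. Base station $u$ receives
\begin{equation}\label{eq:up}
\sum_{v\sim u}H_vs_{uv}\,f_v+\Big(\sum_{v\sim u}H'_vs_{vu}\Big)f_u ,
\end{equation}
and reads off $H_vs_{uv}$ as the coordinate along $f_v$ in the basis (\ref{eq:basis}).

For a finite graph, setting $\tau=\Delta+1$ makes the gains constant as supposed. For an array, the $f_v$ are coordinate vectors, so each symbol is read from a single slot. In that slot the receiver hears nothing else, and constancy is not needed.

Only finitely many bases occur, so these linear operations change the input power and the noise variance by bounded factors. Each message therefore has a scalar Gaussian channel with known gain of magnitude at least $a$. It achieves rate $(\log P-O(1))/(\Delta+1)$, and each cell has $\Delta$ messages.

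\medskip
{\it Outer bound, with CSIT.} Put $\sigma=a/b$. We show that for all $u\sim v$,
\begin{equation}\label{eq:outer}
R_{uv}+R_v\leq C:=\log\left(1+4\Delta^2b^2P/\sigma^2\right).
\end{equation}
Let $\mathcal{S}$ consist of $W_{uv}$ and the messages of cell $v$. In the downlink, let $r$ be user $uv$ and $t$ be base station $v$. In the uplink, exchange these two roles. In either case $r$ hears $t$, and each message in $\mathcal{S}$ is wanted by $r$ or sent by $t$.

Fix a reliable code. Tell $r$ all messages outside $\mathcal{S}$, and lower its noise variance to $\sigma^2$. By adding noise back, $r$ can still decode the messages it wants. It then knows every codeword except $X_t$, and by subtraction obtains $H_{rt}X_t$ in noise of variance $\sigma^2$.

Let $r'$ be any receiver that wants a message from $t$. Multiplying by $H_{r't}/H_{rt}$, slot by slot, gives $H_{r't}X_t$ in Gaussian noise of variance at most $\sigma^2b^2/a^2=1$. By adding the missing noise and the known signals, $r$ produces a statistical copy of $Y_{r'}$ and runs the decoder of $r'$. Thus $r$ decodes all of $\mathcal{S}$, with vanishing error probability by the union bound. It hears at most $2\Delta$ transmitters, so its received signal power is at most $4\Delta^2b^2P$. Fano's inequality and the Gaussian maximum entropy bound give (\ref{eq:outer}).

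For a finite graph with cell set $V$, summing (\ref{eq:outer}) over all ordered pairs gives $(\Delta+1)\sum_vR_v\leq\Delta|V|C$. For an array, sum over $v$ in a box $B$ and $u\sim v$. All but $o(|B|)$ cells of $B$ have all their neighbors in $B$, and every $R_v$ is at most $C$. Hence $(\Delta+1)\sum_{v\in B}R_v\leq(\Delta|B|+o(|B|))C$. Since $C=\log P+O(1)$, the result follows.\hfill\QED

\medskip
{\it Remark:} With coordinate vectors, (\ref{eq:down}) switches off base station $v$ in the slot named by $f_v$, while its neighbors serve the users on its boundary. This is aligned frequency reuse. With Vandermonde vectors, $f_v^TX_u$ is the value of a polynomial at $v$, as in the introduction. The orthogonal and non-orthogonal solutions of \cite{CBIA} thus differ only in the choice of vectors.

\subsection{Irregular Clusters}

Giving each cell several vectors removes the need for regularity. This extension is not used elsewhere in the paper.

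\begin{theorem}\label{thm:region}
For any finite cell graph with sufficient coherence, in both downlink and uplink, with or without CSIT, the DoF region is the set of nonnegative tuples satisfying $d_{uv}+d_v\leq1$ for all $u\sim v$.
\end{theorem}

\proof The proof of (\ref{eq:outer}) applies with $\Delta$ equal to the maximum degree. For achievability, time sharing reduces the problem to the vertices of the stated polytope, which are rational. Let $N$ be a common denominator of all their coordinates, set $\tau=N$, and fix a vertex $d$.

Choose vectors in $\mathbb{C}^N$ of which any $N$ are independent, such as Vandermonde vectors. Give the cells disjoint sets $F_v$ of $N(1-d_v)$ vectors each. Since $d_{uv}\leq1-d_v$, user $uv$ can choose a subset $F_{uv}\subseteq F_v$ of size $Nd_{uv}$. For each $u$, the sets $F_u$ and $F_{uv}$, $v\sim u$, are disjoint and contain $N$ vectors in total, so they form a basis.

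Send one symbol of $W_{uv}$ for each $f\in F_{uv}$. In the downlink, let $f^TX_u$ equal that symbol for $f\in F_{uv}$, and zero for $f\in F_u$. In the uplink, send the symbol along $f$. Decoding proceeds as in (\ref{eq:down}) and (\ref{eq:up}).\hfill\QED

\section{Cellular Blind Interference Alignment and Index Coding}

\subsection{Gaussian Index Coding Problem}

Now consider any CB problem with finitely many nodes and messages, and let $K$ be the number of transmitters. In the corresponding Gaussian index coding (GIC) problem, a single transmitter knows all messages and sends a scalar sequence $S$ under a power constraint. Receiver $r$ observes $S+Z_r$, wants the same messages as before, and already knows the messages of all transmitters outside $\mathcal{T}_r$. Every GIC problem arises in this way, by giving each message its own transmitter, so both mappings of \cite{CBIA} are covered.

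A \emph{linear scheme} of length $N$ sends each message $W$ along the columns of an $N\times L_W$ matrix $V_W$, for $L_W/N$ DoF. Among the messages originating in $\mathcal{T}_r$, let $D_r$ collect the columns of those wanted by $r$, and let $J_r$ collect the rest. The scheme is feasible for GIC if, for every $r$,
\begin{equation}\label{eq:rank}
\operatorname{rank}[D_r\ \ J_r]=(\mbox{number of columns of }D_r)+\operatorname{rank}J_r .
\end{equation}
It is feasible for CB if (\ref{eq:rank}) holds almost surely after each $V_W$ is replaced by $H_{rt}V_W$, where $t$ is the source of $W$. Here and below, a sequence of gains acts as a diagonal matrix. A feasible scheme achieves its DoF by zero forcing.

\subsection{Simulating the Wireless Network}

\begin{theorem}\label{thm:index}
For a CB problem with no CSIT and the corresponding GIC problem, the following hold.
\begin{enumerate}
\item[(a)] Under spatially i.i.d.\ fading, the DoF region of CB is contained in that of GIC.
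\item[(b)] Under sufficient coherence, linear schemes achieve the same DoF tuples in both problems.
\item[(c)] Under both assumptions, if linear schemes are DoF optimal for GIC, then they are DoF optimal for CB.
\end{enumerate}
\end{theorem}

\proof (a) Fix a CB code with power $P$ and codewords $X_t$. For each transmitter draw an independent copy $G_t$ of the common fading process, and reveal these copies to all nodes. The GIC transmitter sends $S=\sum_tG_tX_t$. Receiver $r$ uses its side information to form
\[
S+Z_r-\sum_{t\notin\mathcal{T}_r}G_tX_t=\sum_{t\in\mathcal{T}_r}G_tX_t+Z_r .
\]
This signal, the gains $(G_t)_{t\in\mathcal{T}_r}$ and the messages have exactly the joint law that they have at receiver $r$ in CB. The CB decoders therefore keep their error probabilities, on average over $G$. Fix a value of $G$ for which the sum of these probabilities is at most its average. The result is a GIC code with the same rates and power at most $K^2b^2P$. A constant factor in the power does not affect DoF.

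(b) Given a feasible GIC scheme of length $N$, set $\tau=N$. The gains then multiply columns by nonzero scalars, which preserves (\ref{eq:rank}).

Conversely, take a feasible CB scheme. The minors of its matrices at receiver $r$ are polynomials in the block values of the gains. A nonzero polynomial is almost surely nonzero at independent, continuously distributed arguments. So each of the two ranks in (\ref{eq:rank}) almost surely takes its maximum possible value, whichever continuous distributions are used. Draw independent block fading sequences $G_t$ with the same $\tau$ and any continuous distribution. Almost surely, (\ref{eq:rank}) holds for all $r$ at once when $H_{rt}=G_t$. For such a draw, the matrices $G_tV_W$ form a feasible GIC scheme with the same DoF.

(c) By (b), linear schemes for CB attain the optimal DoF of GIC. By (a), no CB scheme does better.\hfill\QED

\medskip
{\it Remark:} The proof of Theorem 9 in \cite{CBIA} writes out only the passage from GIC to CB. The second paragraph of (b) supplies the other direction, including for schemes that span several fading blocks.

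\section{Conclusion}

The DoF results of \cite{CBIA} for arrays and for the 4-cell cluster share one explanation. Each cell sets aside a direction, and its neighbors use that direction to serve the users on its boundary. When coordinate directions suffice, the scheme is a frequency reuse pattern and needs no coherence. Otherwise, Vandermonde directions do the same job within a coherence block. The index coding bound follows because a single transmitter can generate the fading and the superposition itself.

\end{document}
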